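\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\caA}{\mathcal{A}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Decay of correlations beyond spin chains: the split property and area laws on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
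\maketitle

\begin{abstract}
Brand\~ao and Horodecki proved that a pure state of a spin chain with exponentially decaying correlations obeys an area law, and asked what happens beyond one dimension.
We answer this question for trees of bounded degree.
On trees of maximal degree $\Delta$, a decay rate $F$ forces an area law for the von Neumann entropy if and only if $\sum_r(\Delta-1)^{r/2}F(r)$ is finite.
In particular there is a critical correlation length, equal to $2/\log(\Delta-1)$.
The area law extends to graphs of bounded treewidth.
For homogeneous states on the Bethe lattice no rate is needed: it is enough that correlations are less than perfect at a single distance.

The main ingredient holds on every graph of bounded degree.
We show that any decay of correlations, however slow, implies the split property for each cut with finitely many edges.
It also implies a lower bound on the largest Schmidt coefficient that is independent of the size and geometry of the two sides.
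The proof uses the classification of hyperfinite factors, and no Hamiltonian is assumed.
\end{abstract}

\section{Introduction}
A pure state of a quantum spin system obeys an \emph{area law} if the entanglement entropy of every region is at most a constant times the number of edges leaving that region.
For an infinite region with finite boundary there is a qualitative counterpart, the \emph{split property}, which says that the observables in the region generate a Type I factor.
Both express that the entanglement across a cut is carried by a few degrees of freedom.

On spin chains these properties are well understood.
Hastings proved the area law for gapped ground states~\cite{Has07}, and Matsui showed that it implies the split property~\cite{Mat13}.
Brand\~ao and Horodecki then found that the Hamiltonian can be dispensed with: exponential decay of correlations is already enough~\cite{BH13,BH15}.
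A simpler proof with better bounds was given by Cho~\cite{Cho18}.
The implication is far from obvious, because there are highly entangled states in which all product observables are nearly uncorrelated~\cite{HLW06}.

In other geometries the general results that we know of all use a gapped Hamiltonian.
Abrahamsen proved an area law on trees of fractal dimension less than two~\cite{Abr19}.
On the square lattice there is the theorem of Anshu, Arad and Gosset for locally gapped frustration-free systems~\cite{AAG22}, and a recent preprint which assumes only a global gap~\cite{Ope26}.
Whether decay of correlations suffices beyond chains is a question raised in~\cite{BH15}.
Trees are a natural first case, since a single edge already cuts the system in two.
However, the arguments for chains balance the decay of correlations across a buffer against the entropy of that buffer.
On a tree a buffer of width $r$ can contain exponentially many sites, and this balance is lost.

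We use the same measure of correlations as~\cite{BH15}, but allow an arbitrary rate.
Below, $\caA_X$ is the algebra of observables in a set $X$ of sites and $d$ is the graph distance.

\begin{definition}\label{def:cluster}
For a state $\omega$ and $r\in\bbN$, set
\[
c_\omega(r):=\sup|\omega(ab)-\omega(a)\omega(b)|,
\]
where the supremum is over all $X,Y$ with $d(X,Y)\ge r$ and all $a\in\caA_X$, $b\in\caA_Y$ of norm at most one.
A \emph{decay function} is a non-increasing $F:\bbN\to[0,1]$ with $F(1)=1$ and $F(r)\to0$.
We call $\omega$ \emph{$F$-clustering} if $c_\omega\le F$.
\end{definition}

We show that all $F$-clustering pure states on finite trees of degree at most $\Delta$ obey a common area law if
\begin{equation}\label{eq:criterion}
\sum_{r=1}^\infty(\Delta-1)^{r/2}F(r)<\infty,
\end{equation}
and that for local dimension three this condition is also necessary.
For $F(r)=e^{-(r-1)/\xi}$ and $\Delta\ge3$ it reads $\xi<2/\log(\Delta-1)$.
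So the theorem of Brand\~ao and Horodecki does extend to trees of exponential growth, but only up to a critical correlation length.
A version of~\eqref{eq:criterion} suffices on all graphs of bounded degree and bounded treewidth.

The failure above the critical length is caused by a rare event of large entropy, and two further results show that this is the only obstruction.
First, for every decay function and on every graph of bounded degree, the state can be approximated across a bounded cut by a vector of bounded Schmidt rank.
Second, a homogeneous pure state on the infinite regular tree obeys the area law as soon as $c_\omega(r)<1$ for one value of $r$.

Our main tool is a dichotomy for cuts with finitely many edges: either a pure state is split, or $c_\omega(r)=1$ for all $r$.
It comes from the fact that a hyperfinite factor which is not of Type I absorbs the hyperfinite $\mathrm{II}_1$ factor.
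The idea of turning such an absorption property into perfect correlations is due to Summers and Werner~\cite{SW88}, and it was used for half-chains in~\cite{KMSW06}.
What we add is that the correlated observables can be placed arbitrarily far apart, without assuming Haag duality, and a compactness argument that converts this into a uniform bound for finite systems.
The price is that our constants are not explicit, unlike those of~\cite{BH15,Cho18}.
We do not settle the question for $\mathbb{Z}^2$.

Section~\ref{sec:prelim} contains the notation and the results that we quote.
The dichotomy and its uniform version are proved in Section~\ref{sec:split}.
In Section~\ref{sec:area} we derive the area law and show that~\eqref{eq:criterion} is optimal.
Section~\ref{sec:hom} treats homogeneous states.

\section{Preliminaries}\label{sec:prelim}
Let $\Gamma$ be a finite or countable graph of degree at most $\Delta$, where $\Delta\ge2$.
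Each site carries the Hilbert space $\mathbb{C}^q$.
For finite $X\subset\Gamma$ we put $\caH_X:=\bigotimes_{x\in X}\mathbb{C}^q$ and $\caA_X:=\caB(\caH_X)$.
For infinite $X$, the algebra $\caA_X$ is the norm closure of the local observables in $X$.
We write $\partial A$ for the set of edges between $A$ and $A^c:=\Gamma\setminus A$.

For a pure state $\omega$ of $\caA_\Gamma$ with GNS triple $(\caH,\pi,\Omega)$ we set $\caM_X:=\pi(\caA_X)''$.
We usually suppress $\pi$, and also write $\omega$ for the vector state of $\Omega$ on $\caB(\caH)$.
By Kaplansky's density theorem, $c_\omega(r)$ does not change if we allow $a\in\caM_X$ and $b\in\caM_Y$.
The Cauchy--Schwarz inequality gives $c_\omega\le1$.

\subsection{Split property}
The algebras $\caM_A$ and $\caM_{A^c}$ commute and together generate $\caB(\caH)$, so both are factors.

\begin{definition}
A pure state $\omega$ is \emph{split} for $A\subset\Gamma$ if $\caM_A$ is of Type I.
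\end{definition}

This is automatic for finite $A$.
If $\omega$ is split, then $\caH=\caH_A\otimes\caH_{A^c}$ with $\caM_A=\caB(\caH_A)\otimes\unit$.
Since the two algebras generate $\caB(\caH)$, we also have $\caM_{A^c}=\unit\otimes\caB(\caH_{A^c})$.
We write the Schmidt decomposition as
\begin{equation}\label{eq:schmidt}
\Omega=\sum_i\sqrt{\lambda_i}\,e_i\otimes f_i,\qquad\lambda_1\ge\lambda_2\ge\cdots,
\end{equation}
with $\lambda_i=0$ beyond the Schmidt rank.
The entanglement entropy and the Schmidt tail are
\[
S(A):=-\sum_i\lambda_i\log\lambda_i,\qquad t(D):=\sum_{i>D}\lambda_i .
\]

\subsection{Purifications}
An observable on one side of a vector can be imitated on the other side, to the extent that it commutes with the reduced density matrix.
We need the following standard form of this fact.

\begin{lemma}\label{lem:mirror}
Let $\xi\in\caK\otimes\caK'$ with $\dim\caK<\infty$, and let $\sigma:=\Tr_{\caK'}|\xi\rangle\langle\xi|$.
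For each $h\in\caB(\caK)$ there is $\tilde h\in\caB(\caK')$ with $\|\tilde h\|\le\|h\|$ and
\begin{equation}\label{eq:mirror}
\langle\xi,(x\otimes\tilde h)\xi\rangle=\Tr(\sigma^{1/2}h\sigma^{1/2}x),\qquad x\in\caB(\caK).
\end{equation}
If $u\in\caB(\caK)$ is a self-adjoint unitary, then
\begin{equation}\label{eq:ps}
\langle\xi,(u\otimes\tilde u)\xi\rangle\ge\|\xi\|^2-\tfrac12\|u\sigma u-\sigma\|_1 .
\end{equation}
\end{lemma}
\begin{proof}
Take a Schmidt decomposition $\xi=\sum_i\sqrt{s_i}\,v_i\otimes w_i$ and put $\tilde h:=\sum_{i,j}\langle v_j,hv_i\rangle\,|w_i\rangle\langle w_j|$.
This is the transpose of a compression of $h$, and~\eqref{eq:mirror} follows by inspection.
For~\eqref{eq:ps}, note that $(u\sigma u)^{1/2}=u\sigma^{1/2}u$.
The Powers--St{\o}rmer inequality~\cite{PS70} then gives
\[
2\Tr\sigma-2\Tr(\sigma^{1/2}u\sigma^{1/2}u)=\|u\sigma^{1/2}u-\sigma^{1/2}\|_2^2\le\|u\sigma u-\sigma\|_1.\qedhere
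\]
\end{proof}

\subsection{Hyperfinite factors}
Let $\caR$ be the hyperfinite $\mathrm{II}_1$ factor, realised as the infinite tensor product of $2\times2$ matrix algebras with respect to the trace $\tau$.
The only deep result that we use is the following consequence of the classification of injective factors.

\begin{theorem}[\cite{Con76,Kri76,Haa87}]\label{thm:connes}
Let $\caM$ be a factor with separable predual that is generated by an increasing sequence of matrix algebras.
If $\caM$ is not of Type I, then $\caM\cong\caM\,\overline\otimes\,\caR$.
\end{theorem}

\begin{corollary}\label{cor:central}
If $\caM$ is as above and not of Type I, there are self-adjoint unitaries $u_n\in\caM$ such that
\[
\|\varphi\circ\Ad(u_n)-\varphi\|\to0\quad\text{and}\quad\varphi(u_n)\to0
\]
for every normal linear functional $\varphi$ on $\caM$.
\end{corollary}
\begin{proof}
Identify $\caM$ with $\caM\,\overline\otimes\,\caR$, and let $u_n$ be the Pauli matrix $\sigma^z$ in the $n$-th tensor factor of $\caR$.
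Consider $\varphi=\psi\otimes\tau(y\,\cdot)$, with $\psi$ normal and $y$ supported in finitely many tensor factors.
For such $\varphi$ both quantities vanish when $n$ is large.
These functionals span a dense subspace of the predual.
\end{proof}

\section{Splitting across finite cuts}\label{sec:split}
This section contains our main technical result, Theorem~\ref{thm:uniform}.
We begin with its infinite volume version.
Here $\Gamma$ need not be connected.

\begin{theorem}\label{thm:dichotomy}
Let $\omega$ be a pure state of $\caA_\Gamma$ with $c_\omega(r)<1$ for some $r$.
Then $\omega$ is split for every $A\subset\Gamma$ such that $\partial A$ is finite.
\end{theorem}
\begin{proof}
Suppose that $\caM_A$ is not of Type I, and let $u_n\in\caM_A$ be as in Corollary~\ref{cor:central}.
The set
\begin{equation}\label{eq:buffer}
B:=\{y\in A^c: d(y,A)<r\}
\end{equation}
is finite.
Let $E_{ij}$ be matrix units for $\caA_B$.
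Every $x\in\caA_{A\cup B}$ can be written as $\sum_{i,j}x_{ij}E_{ij}$ with $x_{ij}\in\caA_A$ and $\|x_{ij}\|\le\|x\|$.
Apply Corollary~\ref{cor:central} to the finitely many normal functionals $\omega(\,\cdot\,E_{ij})$ on $\caM_A$.
Since $u_n$ commutes with $\caA_B$, we find that $\omega\circ\Ad(u_n)\to\omega$ in norm on $\caA_{A\cup B}$.
Moreover $\omega(u_n)\to0$.

Next we replace $u_n$ by a local observable.
By Kaplansky's theorem there are local self-adjoint contractions $a\in\caA_A$ for which $a\Omega$ is arbitrarily close to $u_n\Omega$.
Put $u:=\sgn(a)$, with $\sgn(0):=1$.
Then $\|(u-a)\Omega\|^2\le1-\|a\Omega\|^2$, so $u\Omega$ is close to $u_n\Omega$ as well.
Hence for each $\epsilon>0$ there are a finite $X\subset A$ and a self-adjoint unitary $u\in\caA_X$ with
\[
|\omega(u)|\le\epsilon,\qquad\big\|(\omega\circ\Ad(u)-\omega)|_{\caA_{A\cup B}}\big\|\le\epsilon .
\]

The set $Z:=\{y:d(y,X)<r\}$ is finite and contained in $A\cup B$.
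Apply Lemma~\ref{lem:mirror} to $\Omega\in\caH_Z\otimes\caH_{Z^c}$.
We obtain a contraction $\tilde u\in\caM_{Z^c}$ with $\omega(\tilde u)=\omega(u)$ and $\omega(u\tilde u)\ge1-\epsilon/2$.
Since $d(X,Z^c)\ge r$, this gives $c_\omega(r)\ge1-\epsilon/2-\epsilon^2$ for every $\epsilon>0$, a contradiction.
\end{proof}

\begin{remark}
The partner $\tilde u$ is allowed to act on the distant part of $A$ as well as on $A^c$.
This is why we do not have to know in advance that $\caM_A'=\caM_{A^c}$.
\end{remark}

We now turn to finite systems, where the question is whether the entanglement is bounded uniformly.
Let us first sketch the argument.
If it is not bounded, we take a limit of the systems as seen from the cut.
The limit state is pure and clustering, so it is split by Theorem~\ref{thm:dichotomy}.
This does not yet bound anything, because entanglement may escape to infinity in the limit.
However, the split property provides a local operation on $A$ which disentangles $A$ from its immediate surroundings.
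After this operation, the entanglement that has escaped shows up as a correlation that does not decay.

\begin{theorem}\label{thm:uniform}
For all $q,\Delta,k$ and every decay function $F$ there is $\kappa>0$ with the following property.
Let $\Gamma$ be a finite connected graph of degree at most $\Delta$, let $\omega$ be an $F$-clustering pure state of $\caA_\Gamma$, and let $A\subset\Gamma$ satisfy $|\partial A|\le k$.
Then the largest Schmidt coefficient in~\eqref{eq:schmidt} satisfies $\lambda_1\ge\kappa$.
\end{theorem}
\begin{proof}
Suppose not.
Then there are $\Gamma_n$, $A_n$ and $\omega_n$ as in the statement, with vectors $\Omega_n$, whose largest Schmidt coefficients $\lambda_1^{(n)}$ tend to zero.
In particular the sizes of $A_n$ and $A_n^c$ tend to infinity.

\emph{Step 1.} We construct the limit system.
Number the sites of $A_n$ in order of non-decreasing distance to $A_n^c$, and the sites of $A_n^c$ in order of non-decreasing distance to $A_n$.
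This identifies $\Gamma_n$ with a finite subset of $\Gamma:=\bbN\times\{+,-\}$ in such a way that $A_n=\Gamma_n\cap A$, where $A:=\bbN\times\{+\}$.
Each finite subset of $\Gamma$ is eventually contained in $\Gamma_n$.

The site with number $m$ is within distance $m$ of the other side.
On each side, at most $k\Delta^r$ sites are within distance $r$ of the other side.
Hence all sites within distance $r$ of a site with number $m$ have number at most $k\Delta^{m+r}$, whatever $n$ is.
After passing to a subsequence, the list of neighbours of each site is therefore eventually constant.
This makes $\Gamma$ a graph of degree at most $\Delta$, each ball of which eventually coincides with the corresponding ball of $\Gamma_n$.
The endpoints of the edges in $\partial A_n$ have numbers at most $k$, so $\partial A_n=\partial A$ for large $n$.

Passing to a further subsequence, we may assume that $\omega_n$ converges on all local observables to a state $\omega$ of $\caA_\Gamma$.
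Since balls stabilise, $\omega$ is $F$-clustering.

\emph{Step 2.} We show that $\omega$ is pure.
Suppose that $\omega=(\varphi+\varphi')/2$ for states $\varphi$ and $\varphi'$.
Let $x\in\caA_X$ with $X$ finite, fix $r$, and put $Z:=\{y:d(y,X)<r\}$.
Let $\rho$, $\rho_n$ and $\sigma$ be the density matrices of $\omega$, $\omega_n$ and $\varphi$ on $Z$.
Since $\sigma\le2\rho$, there is a contraction $h\in\caA_Z$ with $\rho^{1/2}h\rho^{1/2}=\sigma/2$.
Lemma~\ref{lem:mirror}, applied to $\Omega_n$, gives contractions $\tilde h_n\in\caA_{\Gamma_n\setminus Z}$ with
\[
\omega_n(x\tilde h_n)=\Tr(\rho_n^{1/2}h\rho_n^{1/2}x)\to\tfrac12\varphi(x),\qquad\omega_n(\tilde h_n)\to\tfrac12 .
\]
For large $n$ the distance in $\Gamma_n$ between $X$ and $\Gamma_n\setminus Z$ is at least $r$.
Hence $|\varphi(x)-\omega(x)|\le2F(r)\|x\|$.
Letting $r\to\infty$ gives $\varphi=\omega$.

\emph{Step 3.} We construct the disentangling operation.
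By Theorem~\ref{thm:dichotomy}, $\omega$ is split for $A$.
Let $\lambda>0$ be its largest Schmidt coefficient.
Let $p\in\caM_A$ and $p'\in\caM_{A^c}$ be the rank one projections onto the corresponding vectors $e_1$ and $f_1$.
Choose $r$ with
\begin{equation}\label{eq:choice}
F(r)<\lambda,
\end{equation}
and let $B$ be as in~\eqref{eq:buffer}.
For large $n$ this is also the set of sites of $A_n^c$ at distance less than $r$ from $A_n$.
Define a state $\beta$ of $\caA_B$ by $\beta(b):=\langle f_1,bf_1\rangle$.
Since $p\Omega=\sqrt\lambda\,e_1\otimes f_1$, we have
\[
\|p\Omega\|^2=\lambda,\qquad p'b\,p\Omega=\beta(b)\,p\Omega,\quad b\in\caA_B .
\]

Choose local self-adjoint contractions $a_j\in\caA_A$ and $a_j'\in\caA_{A^c}$ that converge strongly to $p$ and $p'$.
Then $\|a_j\Omega\|^2\to\lambda$ and $\|a_j'ba_j\Omega-\beta(b)a_j\Omega\|^2\to0$ for all $b\in\caA_B$.
For fixed $j$ these are expectation values of local observables, and $\caA_B$ is finite dimensional.
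So we can choose $n_j\to\infty$ such that the vectors $\xi_j:=a_j\Omega_{n_j}$ satisfy
\begin{equation}\label{eq:xi}
\|\xi_j\|^2\to\lambda,\qquad\|a_j'b\,\xi_j-\beta(b)\xi_j\|\to0,\quad b\in\caA_B .
\end{equation}
Taking $b=\unit$ shows that $\|a_j'\xi_j-\xi_j\|\to0$.
Hence, uniformly over all contractions $x\in\caA_{A_{n_j}}$,
\[
\langle\xi_j,xb\,\xi_j\rangle=\langle a_j'\xi_j,xb\,\xi_j\rangle+o(1)
=\langle\xi_j,x\,a_j'b\,\xi_j\rangle+o(1)
=\beta(b)\langle\xi_j,x\xi_j\rangle+o(1).
\]
Let $\sigma_j$ and $\eta_j$ be the reduced density matrices of $\xi_j$ on $A_{n_j}\cup B$ and on $A_{n_j}$, and identify $\beta$ with its density matrix.
Letting $b$ run through the matrix units of $\caA_B$, we obtain
\begin{equation}\label{eq:decoupled}
\|\sigma_j-\eta_j\otimes\beta\|_1\to0 .
\end{equation}

\emph{Step 4.} We derive a contradiction.
The matrix $\eta_j$ is obtained from the reduced density matrix of $\Omega_{n_j}$ by multiplying with $a_j$ on both sides.
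Therefore $\|\eta_j\|\le\lambda_1^{(n_j)}\to0$.
Order an eigenbasis of $\eta_j$ by decreasing eigenvalue, and let $u_j\in\caA_{A_{n_j}}$ be diagonal in this basis with entries $1,-1,1,-1,\ldots$.
Then $u_j$ commutes with $\eta_j$, and $|\Tr(\eta_ju_j)|\le\|\eta_j\|$.

By~\eqref{eq:decoupled} we have $\|u_j\sigma_ju_j-\sigma_j\|_1\to0$.
Lemma~\ref{lem:mirror}, applied to $\xi_j$, gives contractions $\tilde u_j$ supported in $\Gamma_{n_j}\setminus(A_{n_j}\cup B)$ with $\liminf_j\langle\xi_j,u_j\tilde u_j\xi_j\rangle\ge\lambda$.
Put $x_j:=a_ju_ja_j$, which is a contraction in $\caA_{A_{n_j}}$.
Since $\tilde u_j$ commutes with $a_j$,
\[
\omega_{n_j}(x_j\tilde u_j)=\langle\xi_j,u_j\tilde u_j\xi_j\rangle,\qquad\omega_{n_j}(x_j)=\Tr(\eta_ju_j)\to0 .
\]
The supports of $x_j$ and $\tilde u_j$ are at distance at least $r$.
Hence $F(r)\ge\lambda$, which contradicts~\eqref{eq:choice}.
\end{proof}

\section{Area law}\label{sec:area}
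Theorem~\ref{thm:uniform} controls a single Schmidt coefficient.
To control the others, we show that a large Schmidt index can be recognised on both sides without looking near the cut.
For $r\ge0$ set
\[
A_r:=\{x\in A:d(x,A^c)>r\},\qquad A_r':=\{y\in A^c:d(y,A)>r\}.
\]
Note that $d(A_r,A_r')\ge2r+1$.

\begin{lemma}\label{lem:tail}
Let $\omega$ be a pure state that is split for $A$.
Suppose that $\caH_{A\setminus A_r}$ and $\caH_{A^c\setminus A_r'}$ have dimension at most $L$.
Then for all positive integers $D\le D'\le D''$ there are projections $U\in\caM_{A_r}$ and $Q\in\caM_{A_r'}$ with
\begin{align}
\omega(Q)&\ge1-t(D),\label{eq:t1}\\
\omega(UQ)&\le L^2D\lambda_{D'+1},\label{eq:t2}\\
t(D'')-L^2D'\lambda_{D''+1}\le\omega(U)&\le t(D').\label{eq:t3}
\end{align}
\end{lemma}
\begin{proof}
Write $\caH_A=\caH_{A\setminus A_r}\otimes\caH_{A_r}$.
There is a subspace $\caK\subset\caH_{A_r}$ of dimension at most $LD'$ such that $e_1,\ldots,e_{D'}\in\caH_{A\setminus A_r}\otimes\caK$.
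Let $\unit-U$ be the projection onto $\caH_{A\setminus A_r}\otimes\caK$.
As an operator on $\caH_A$ it has rank at most $L^2D'$.
In the same way we find a projection $Q\in\caM_{A_r'}$ that fixes $f_1,\ldots,f_D$ and has rank at most $L^2D$ on $\caH_{A^c}$.

Now~\eqref{eq:t1} and the upper bound in~\eqref{eq:t3} are immediate.
The lower bound follows from
\[
\omega(\unit-U)=\sum_i\lambda_i\langle e_i,(\unit-U)e_i\rangle\le1-t(D'')+\lambda_{D''+1}L^2D'.
\]
Finally, $U$ annihilates the first $D'$ terms of~\eqref{eq:schmidt} and commutes with $Q$.
Therefore
\[
\omega(UQ)\le\Big\|Q\sum_{i>D'}\sqrt{\lambda_i}\,e_i\otimes f_i\Big\|^2
=\sum_{i>D'}\lambda_i\langle f_i,Qf_i\rangle\le\lambda_{D'+1}L^2D.\qedhere
\]
\end{proof}

We say that $\Gamma$ has \emph{sphere growth} $s:\bbN\to\bbN$ if each site has at most $s(r)$ sites at distance exactly $r$.
We may always assume that $s(r)\le\Delta^r$.

\begin{theorem}\label{thm:entropy}
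Let $\Gamma$, $\omega$ and $A$ be as in Theorem~\ref{thm:uniform}.
\begin{enumerate}
\item[(i)] For each $\epsilon>0$ there is $D$, depending only on $q,\Delta,k,F$ and $\epsilon$, such that $t(D)\le\epsilon$.
\item[(ii)] If $\Gamma$ has sphere growth $s$ and
\begin{equation}\label{eq:summable}
\sum_{r=1}^\infty s(r)F(2r-1)<\infty,
\end{equation}
then $S(A)$ is bounded by a constant depending only on $q,\Delta,k,F$ and $s$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i) we take $s(r)=\Delta^r$.
On each side, at most $ks(j)$ sites are at distance exactly $j$ from the other side.
So Lemma~\ref{lem:tail} applies with $L=L_r:=q^{k(s(1)+\cdots+s(r))}$.
Put $N_r:=L_r^2(2\Delta)^r$, so that $N_0=1$, and take $D=1$, $D'=N_r$ and $D''=N_r^2$.
Using $\lambda_{i+1}\le1/i$ and Theorem~\ref{thm:uniform}, the lemma gives
\[
\omega(Q)\ge\kappa,\qquad\omega(UQ)\le(2\Delta)^{-r},\qquad t(N_r^2)\le\omega(U)+(2\Delta)^{-r}.
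\]
Clustering gives $\omega(U)\omega(Q)\le\omega(UQ)+F(2r+1)$.
Hence
\begin{equation}\label{eq:tailbound}
t(N_r^2)\le\kappa^{-1}\big(F(2r+1)+2(2\Delta)^{-r}\big),\qquad r\ge0 .
\end{equation}
This proves (i).

Comparing $(\lambda_i)$ with the distribution $6/(\pi^2i^2)$ shows that $S(A)\le\log(\pi^2/6)+2\sum_i\lambda_i\log i$.
Moreover,
\[
\sum_i\lambda_i\log i\le\sum_{r\ge0}t(N_r^2)\log\frac{N_{r+1}^2}{N_r^2}
=\sum_{r\ge0}t(N_r^2)\big(4k\,s(r+1)\log q+2\log(2\Delta)\big).
\]
Insert~\eqref{eq:tailbound}.
The resulting series converges by~\eqref{eq:summable} and the bounds $1\le s(r)\le\Delta^r$.
\end{proof}

To pass from bounded cuts to arbitrary regions we use \emph{tree-partitions}.
A tree-partition of width $W$ is a partition of $\Gamma$ into bags of at most $W$ sites, indexed by the nodes of a tree, such that every edge lies within a bag or joins the bags of two adjacent nodes.
A tree has one of width $1$.
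Every finite graph of treewidth at most $w$ and degree at most $\Delta$ has one whose width is bounded in terms of $w$ and $\Delta$~\cite{DO95,Woo09}.

\begin{corollary}\label{cor:arealaw}
Let $\Gamma$ be a finite connected graph with degree at most $\Delta$, treewidth at most $w$ and sphere growth $s$.
Suppose that $F$ satisfies~\eqref{eq:summable}.
Then there is $C$, depending only on $q,\Delta,w,F$ and $s$, such that
\[
S(A)\le C|\partial A|
\]
for every $F$-clustering pure state and every $A\subset\Gamma$.
For trees, condition~\eqref{eq:criterion} is sufficient.
\end{corollary}
\begin{proof}
We may assume that $\partial A\ne\emptyset$.
Fix a tree-partition of width $W$ and choose a root for its tree.
Mark the nodes whose bags contain an endpoint of an edge of $\partial A$.
Then also mark all least common ancestors of pairs of marked nodes.
The marked set is closed under least common ancestors and has $m\le4|\partial A|$ elements.

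Consider a connected component of the set of unmarked nodes.
It has at most one marked neighbour above it.
It also has at most one below it, since the least common ancestor of two such neighbours would lie in the component.
Let $V$ be the union of its bags.
All edges leaving $V$ end in at most two marked bags, so $|\partial V|\le2W\Delta$.
No edge of $\partial A$ has an endpoint in $V$, so $\partial(A\cap V)\subset\partial V$.
By Theorem~\ref{thm:entropy} with $k=2W\Delta$, we get $S(A\cap V)\le C_0$ for a uniform constant $C_0$.

Since $\Gamma$ is connected, each non-empty $V$ is joined by an edge to a marked bag.
There are therefore at most $mW\Delta$ such sets.
Subadditivity of the entropy gives $S(A)\le mW\log q+mW\Delta C_0$.

For a tree we can take $s(r)=\Delta(\Delta-1)^{r-1}$.
As $F$ is monotone,~\eqref{eq:summable} is then equivalent to~\eqref{eq:criterion}.
\end{proof}

The next theorem shows that the condition on $F$ cannot be weakened.

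\begin{theorem}\label{thm:sharp}
Let $q=3$, and let $F$ be a decay function for which the series in~\eqref{eq:criterion} diverges.
Then there are $F$-clustering pure states on finite trees of degree at most $\Delta$ with arbitrarily large entropy across a single edge.
\end{theorem}
\begin{proof}
Take two copies of the rooted tree with $R$ levels in which every site above the last level has $\Delta-1$ children, and join their roots by an edge.
Let $A$ be one of the copies.
We give the roots depth $1$, and let $K_j$ be the set of sites of depth at most $j$ in both copies.
Thus $K_0=\emptyset$, and $K_j$ has diameter at most $2j-1$ for $j\ge1$.

Let $\Omega_j$ be the vector in which each site of $K_j\cap A$ is in the state $(|11\rangle+|22\rangle)/\sqrt2$ with its copy, and all sites outside $K_j$ are in the state $|0\rangle$.
Put $P_0:=1$, $P_{R+1}:=0$ and $P_j:=F(2j+1)/4$ for $1\le j\le R$.
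Define
\[
\Omega:=\sum_{j=0}^R\sqrt{P_j-P_{j+1}}\;\Omega_j .
\]
The reduced states of the $\Omega_j$ have mutually orthogonal supports, both on $A$ and on $A^c$.
Hence
\[
S(A)\ge\log2\sum_{j=0}^R(P_j-P_{j+1})|K_j\cap A|=\frac{\log2}{4}\sum_{j=1}^R(\Delta-1)^{j-1}F(2j+1),
\]
which is unbounded as $R\to\infty$.

It remains to check clustering.
Let $a\in\caA_X$ and $b\in\caA_Y$ be contractions, with $X,Y$ non-empty and $r:=d(X,Y)$.
We may assume that $r\ge2$, because $F(1)=1$.
Define $J\ge0$ by $2J+1<r\le2J+3$.
Since $r\le2R-1$ we have $J<R$.
The set $K_{J+1}$ has diameter less than $r$, so by symmetry we may assume that it does not meet $Y$.
Put $b':=b-\langle0|b|0\rangle\unit$, where $|0\rangle$ is the product vector on $Y$.
We claim that
\begin{equation}\label{eq:cross}
\langle\Omega_j,ab'\Omega_i\rangle=0\qquad\text{if }\min(i,j)\le J .
\end{equation}

By taking adjoints it is enough to consider $i\le J$.
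If $K_j$ does not meet $Y$, then $Y$ is in the state $|0\rangle$ in both vectors, and~\eqref{eq:cross} holds.
Suppose that $K_j$ meets $Y$.
Then some connected component of $K_j\setminus K_i$ contains a site of $Y$.
It also contains a site of depth $i+1\le J+1$, which is not in $Y$.
Hence it contains a site outside $Y$ that is adjacent to $Y$.
As $r\ge2$, this site is not in $X$ either.
It is in the state $|0\rangle$ in $\Omega_i$, and in the span of $|1\rangle$ and $|2\rangle$ in $\Omega_j$.
This proves~\eqref{eq:cross}.

Since $\|b'\|\le2$, it follows that $|\omega(ab')|\le2P_{J+1}$.
Taking $a=\unit$ gives the same bound for $\omega(b')$.
Therefore
\[
|\omega(ab)-\omega(a)\omega(b)|=|\omega(ab')-\omega(a)\omega(b')|\le4P_{J+1}=F(2J+3)\le F(r).\qedhere
\]
\end{proof}

We end this section with a comment on the scope of the method.
Theorem~\ref{thm:uniform} puts no restriction on the two sides of the cut, which could for example be three-dimensional lattices.
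But it gives no information on how $\kappa$ depends on $k$.
Bounded treewidth is what allows us to get by with a single value of $k$.
On $\mathbb{Z}^2$ a large square cannot be assembled from few pieces of bounded boundary, and a different idea would be needed.

\section{Area law for homogeneous states}\label{sec:hom}
The states in Theorem~\ref{thm:sharp} have one rare event, attached to one particular edge.
In a homogeneous state such an event would have many nearly independent copies, and together they would produce a large correlation.
We now use this to remove all assumptions on the rate.

Let $\Gamma$ be infinite and connected.
We call a state \emph{homogeneous} if it is invariant under a group $G$ of graph automorphisms that acts transitively on the sites.
The following lemma is a version of Bradley's theorem that interlaced strong mixing and interlaced $\rho$-mixing are equivalent~\cite{Bra93} (see also~\cite[Thm.~2.1]{Bra05}).
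We include the short proof.

\begin{lemma}\label{lem:bradley}
Let $\omega$ be a homogeneous pure state, and put $\theta:=\sin(\pi c_\omega(r)/2)$.
If $d(X,Y)\ge r$, and $a\in\caM_X$ and $b\in\caM_Y$ are self-adjoint, then
\[
|\omega(ab)-\omega(a)\omega(b)|\le\theta\sqrt{\Var_\omega(a)\Var_\omega(b)} .
\]
\end{lemma}
\begin{proof}
By Kaplansky's theorem we may assume that $X$ and $Y$ are finite.
We may also assume that $a$ and $b$ have mean zero and variance one.
Put $\gamma:=\omega(ab)$.

A pure state has the following property~\cite[Thm.~2.6.10]{BR87}: for each local $x$ and $\epsilon>0$ there is a finite set $Z$ such that $|\omega(xy)-\omega(x)\omega(y)|\le\epsilon\|y\|$ for all $y\in\caA_{Z^c}$.
Given $n$, we can therefore choose $g_1,\ldots,g_n\in G$ one after the other, such that the sets $g_i(X\cup Y)$ are at mutual distance at least $r$, and the joint distribution of the commuting pairs $(g_i(a),g_i(b))$ is within $1/n$ in total variation of the product of their distributions.
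The observables $\sgn\sum_ig_i(a)$ and $\sgn\sum_ig_i(b)$ are contractions whose supports are at distance at least $r$.
By the central limit theorem, their covariance converges as $n\to\infty$ to the covariance of the signs of two standard Gaussians with correlation $\gamma$.
This equals $\frac2\pi\arcsin\gamma$, so $\frac2\pi\arcsin|\gamma|\le c_\omega(r)$.
\end{proof}

\begin{theorem}\label{thm:hom}
Let $\omega$ be a homogeneous pure state with $c_\omega(r)<1$ for some $r$, and let $A\subset\Gamma$ have finite boundary.
Then $\omega$ is split for $A$, and there are $C,\alpha>0$ such that $t(D)\le CD^{-\alpha}$ for all $D$.
In particular $S(A)<\infty$.
\end{theorem}
\begin{proof}
The split property is Theorem~\ref{thm:dichotomy}.
Let $\theta<1$ be as in Lemma~\ref{lem:bradley}.
Apply Lemma~\ref{lem:tail} with this $r$, with $D'=KD$ and $D''=K^2D$, where the integer $K\ge2$ will be chosen below.
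The dimension bound $L$ is finite and independent of $D$.

By~\eqref{eq:t1} and~\eqref{eq:t3}, both $U$ and $Q$ have variance at most $t(D)$, and
\[
\omega(U)=\omega(U)\omega(Q)+\omega(U)\omega(\unit-Q)\le\omega(UQ)+\theta\,t(D)+t(D)^2 .
\]
Since the $\lambda_i$ are non-increasing,
\[
\lambda_{KD+1}\le\frac{t(D)}{(K-1)D},\qquad\lambda_{K^2D+1}\le\frac{t(D)}{K(K-1)D}.
\]
Combining these bounds with~\eqref{eq:t2} and~\eqref{eq:t3} gives
\[
t(K^2D)\le\Big(\theta+t(D)+\frac{2L^2}{K-1}\Big)\,t(D).
\]
Choose $K$ and $D_0$ so large that the bracket is at most $(1+\theta)/2$ for all $D\ge D_0$.
Iterating, we find $t(K^{2n}D_0)\le((1+\theta)/2)^n$, and the polynomial bound follows by monotonicity.
It implies that $\sum_i\lambda_i\log i$ is finite.
Hence so is $S(A)$, as in the proof of Theorem~\ref{thm:entropy}.
\end{proof}

\begin{corollary}
Let $\Gamma$ be the infinite $\Delta$-regular tree and $\omega$ a homogeneous pure state.
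Then either $c_\omega(r)=1$ for all $r$, or there is a constant $C$ such that $S(A)\le C|\partial A|$ for all finite $A\subset\Gamma$.
\end{corollary}
\begin{proof}
Suppose that $c_\omega(r)<1$ for some $r$.
Call a component of the tree with one edge removed a half-tree.
There are finitely many half-trees up to the action of $G$, so by Theorem~\ref{thm:hom} their entropies are bounded by some $C$.

If $A$ is finite and connected, then $A^c$ is a disjoint union of $|\partial A|$ half-trees.
Their algebras are commuting Type I factors, so $\caH$ is the tensor product of $\caH_A$ and their Hilbert spaces.
Subadditivity gives $S(A)=S(A^c)\le C|\partial A|$.
For general finite $A$, apply subadditivity once more to its connected components.
\end{proof}

\end{document}
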